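# Multivariate Ranks and Quantiles using Optimal Transport: Distribution-Free Convergence and Its Optimal Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the empirical ranks and quantiles defined by optimal transport converge uniformly over all distributions on $\mathbb R^d$, and we find the exponent of this convergence. The error of the ranks is measured by a multivariate Kolmogorov distance, which compares the cells that a point receives under the population and under the sample. For $d\ge2$ and a uniform reference distribution on a convex body, this distance exceeds $C_dn^{-1/(d+1)}+t$ with probability at most $e^{-2nt^2}$. No density, moment, support or regularity condition is imposed, and $C_d$ depends only on $d$. Central quantiles converge in $L_1$ at the same rate up to logarithms, again for every distribution. No estimator improves the exponent $1/(d+1)$ in either problem. As an application we obtain simultaneous finite-sample confidence regions for the ranks.

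## 1. Introduction

Let $X_1,\dots,X_n$ be i.i.d. from a distribution $\nu$ on $\mathbb R^d$, with empirical distribution $\hat\nu_n$. For $d=1$ the rank map of $\nu$ is its distribution function $F$. Its sample version obeys the Dvoretzky–Kiefer–Wolfowitz inequality [17],
$$\mathbb P\Big(\sup_x|\mathbb F_n(x)-F(x)|>t\Big)\le 2e^{-2nt^2}.$$
The right side does not involve $\nu$, so sample ranks can be trusted when nothing is known about the data.

For $d\ge2$, Chernozhukov et al. [5] and Hallin et al. [12] define ranks and quantiles by optimal transport. One fixes a reference distribution $\mu$. The quantile map $Q$ is the gradient of a convex function that pushes $\mu$ to $\nu$, and the rank map $R$ is its generalized inverse. These maps exist for every $\nu$.

Ghosal and Sen [10] proved a Glivenko–Cantelli theorem for the sample versions $\hat Q_n,\hat R_n$ when $Q$ is a homeomorphism. They also gave rates under strong convexity of the potentials. Later work weakened these conditions (Section 3.1), but the bounds depend on $\nu$ through its regularity, support or moments. We ask whether the convergence is uniform in $\nu$, as on the line, and at what rate.

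For the Euclidean error of the ranks it is not. Let $\mu$ be uniform on $[0,1]^2$ and $\nu$ uniform on $[0,1]\times[0,\epsilon]$. As $\epsilon\to0$ with $n$ fixed, the cells of the observations become vertical strips and carry no information on the second coordinate of the true ranks. Still, each true rank is confined to a strip of small area. We show that localization in volume survives for every distribution.

To state this, add a point $x$ to the population with weight $m$, and let $W_\nu(x,m)$ be the convex set of reference points transported to $x$. Let $\mathsf K(\nu,\nu')$ be half the largest $\mu$-measure of $W_\nu(x,m)\triangle W_{\nu'}(x,m)$, over all $x$ and $m$. On the line, $\mathsf K$ is equivalent to the Kolmogorov distance. Our contributions are as follows.

**(I) Uniform convergence of empirical ranks.** For every $\nu$ on $\mathbb R^d$,
$$\mathbb P\big(\mathsf K(\hat\nu_n,\nu)>C_dn^{-1/(d+1)}+t\big)\le e^{-2nt^2}$$
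(Theorem 4.1). At $d=1$ the exponent is the classical $1/2$.

**(II) Rate for quantiles, and optimality.** For every $\nu$, the $L_1$ error of $\hat Q_n$ on a central cube is of order at most $n^{-1/(d+1)}\log^2n$, measured in units of an interquantile range (Theorem 5.1). No estimator improves the exponent $1/(d+1)$, for cells or for central quantiles (Theorem 5.2). The lower bound holds even when all but a small fraction of the mass sits on two known points. So for $d\ge2$, outlying mass slows down the estimation of central quantiles. This cannot happen on the line.

**(III) Nonparametric inference.** We obtain convex confidence regions for $R(x)$ that are valid simultaneously for all $x$, for every $\nu$ and $n$. Away from atoms, their volume is $O(n^{-1/(d+1)})$ (Corollary 6.1).

Section 2 fixes notation and Section 3 defines $\mathsf K$. Sections 4–6 state the results, and Appendices A–D contain the proofs.

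## 2. Preliminaries

Throughout, $d\ge2$ unless stated otherwise. The set $\mathcal S\subset\mathbb R^d$ is a convex body, scaled to have volume one, and $\mu$ is uniform on $\mathcal S$. We write $|E|$ for volume and $\mathrm{TV}(\eta,\eta')=\sup_A|\eta(A)-\eta'(A)|$.

Let $\eta$ be any probability measure on $\mathbb R^d$. By McCann's theorem [18] there is a lower semicontinuous convex function $\psi$, equal to $+\infty$ off $\mathcal S$ and unique up to a constant, such that $Q=\nabla\psi$ pushes $\mu$ to $\eta$. Its conjugate $\varphi=\psi^*$ is finite on $\mathbb R^d$. Put
$$D(u,x)=\psi(u)+\varphi(x)-u\cdot x\ \ge 0,\qquad S(x,h)=\{u\in\mathcal S:D(u,x)\le h\}.$$
The set $W_\eta(x)=\partial\varphi(x)=S(x,0)$ is compact and convex, with measure $\eta\{x\}$. A *rank* $R(x)$ is any of its points. By convexity,
$$|S(x,\lambda h)|\le\lambda^d|S(x,h)|\qquad(\lambda\ge1).\tag{2.1}$$
We use two standard facts.

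**(F1)** For compact $\mathcal S_1\subset\mathrm{Int}(\mathcal S)$ there is $\kappa_1>0$ such that $\eta\{\|x\|\le\sigma\}\ge1-\kappa_1$ implies $\|Q\|\le4\sigma$ on $\mathcal S_1$.

Indeed, let $u\in\mathcal S_1$, $\theta=Q(u)/\|Q(u)\|$ and $2r<\mathrm{dist}(\mathcal S_1,\partial\mathcal S)$. If $\kappa_1$ is small, the ball of radius $r/2$ around $u+r\theta$ contains a point $v$ with $\|Q(v)\|\le\sigma$. Now use $(Q(v)-Q(u))\cdot(v-u)\ge0$.

**(F2)** Let $\eta_j\to\eta$ weakly. After adding constants, $\varphi_j\to\varphi$ locally uniformly and $Q_j\to Q$ a.e. Every limit of points of $W_{\eta_j}(x)$ lies in $W_\eta(x)$.

This follows from (F1), the Arzelà–Ascoli theorem, uniqueness of $\psi$, and the continuity of conjugation [22, Theorems 7.17 and 11.34].

## 3. Rank cells and a multivariate Kolmogorov distance

**Definition 3.1.** The *rank cell* of $x\in\mathbb R^d$ at weight $m\in[0,1)$ is
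$$W_\nu(x,m):=W_{(1-m)\nu+m\delta_x}(x).$$
For two distributions we set
$$\mathsf K(\nu,\nu'):=\tfrac12\sup_{x\in\mathbb R^d,\ 0\le m<1}\mu\big(W_\nu(x,m)\triangle W_{\nu'}(x,m)\big).$$

The empirical cell $W_{\hat\nu_n}(x,m)$ comes from one semi-discrete transport problem with at most $n+1$ atoms. For $m=0$ and $x=X_i$ it is the cell from which [10] draws the rank of $X_i$.

**Lemma 3.1.** The cell $W_\nu(x,m)$ has measure $m+(1-m)\nu\{x\}$, and $\bigcap_{m>0}W_\nu(x,m)=W_\nu(x)$. In particular it contains every rank of $x$. The function $\mathsf K$ is a metric.

**Remark 3.1 (The case $d=1$).** For $\mathcal S=[0,1]$ we have $W_\nu(x,m)=[(1-m)F(x-),\,(1-m)F(x)+m]$. If $k=\sup|F-F'|$, then $k/(1+k)\le\mathsf K(\nu,\nu')\le k$.

### 3.1. Comparison with earlier work

Consistency for a fixed $\nu$ is proved in [5, 10, 12, 23]. Sharp rates are known under smoothness or strong convexity of the potentials [6, 13, 16], and for finitely supported targets [21]. Ding, Li and Xue [8] treat some unbounded distributions under structural conditions.

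Without regularity, rates follow from stability estimates in Wasserstein distance [4, 7, 19, 24]. For example, [4] obtains an $L_1$ rate of order $n^{-1/(4d)}$ for compactly supported targets and general sources. These bounds scale with the diameter of the support or with a moment of $\nu$, so they cannot give uniformity.

Bansil and Kitagawa [2] bound the change of the cells when the masses of finitely many atoms change. The total variation bound in Lemma A.1 is of this kind. Contamination by a point mass also underlies the influence function studied in [11].

## 4. Uniform convergence of empirical ranks

**Theorem 4.1.** There is a constant $C_d$, depending only on $d$, such that for every probability measure $\nu$ on $\mathbb R^d$, every $n\ge1$ and every $t\ge0$,
$$\mathbb E\,\mathsf K(\hat\nu_n,\nu)\le C_dn^{-1/(d+1)},\qquad \mathbb P\big(\mathsf K(\hat\nu_n,\nu)>C_dn^{-1/(d+1)}+t\big)\le e^{-2nt^2}.$$

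In particular $\mathsf K(\hat\nu_n,\nu)\to0$ almost surely, uniformly in $\nu$. The distribution may have atoms, singular parts and arbitrary tails, and $\mathcal S$ need not be strictly convex.

**Remark 4.1 (Idea of the proof).** We compare the two transport problems after a random translation of $\mathcal S$ by at most $\delta$. This is modelled on the doubling of variables of Kruzhkov and Kuznetsov for conservation laws [15]. It bounds the error by $C\delta$ plus an empirical average of a function that does not see the scale of the data.

We control that average by replacing one observation, as in stability arguments in learning theory [3]. The effect of the replacement is bounded by a sum over dyadic scales, in the spirit of the Wolff potential estimates of [14]. A covering argument related to Dudley's [9] shows that this sum is $O(n^{-2/(d+1)})$ on average. The total error is of order $\delta+n^{-2/(d+1)}/\delta$.

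## 5. Rate of convergence of empirical quantiles, and optimality

### 5.1. Central quantiles

**Theorem 5.1.** Let $\mathcal S_0\subset\mathrm{Int}(\mathcal S)$ be a closed cube. There are $\kappa_0,C>0$, depending only on $\mathcal S$ and $\mathcal S_0$, with the following property. If $\nu$ gives mass at least $1-\kappa_0$ to some closed ball of radius $\sigma>0$, then for all $n\ge2$,
$$\mathbb E\min\Big\{1,\ \frac1\sigma\int_{\mathcal S_0}\|\hat Q_n-Q\|\,d\mu\Big\}\le C\,n^{-1/(d+1)}\log^2n .$$

Every $\nu$ satisfies the hypothesis for some $\sigma$, which plays the role of an interquantile range. The truncation at $1$ is needed because the loss need not be integrable.

### 5.2. Lower bound

**Theorem 5.2.** Let $\mathcal S=[0,1]^d$ and $\mathcal S_0=[1/4,3/4]^d$, and fix $\kappa_0,\beta>0$. Let $\mathcal P$ be the class of finitely supported distributions with $\nu\{0,e_1\}\ge1-\kappa_0$. There is $c>0$ such that, for all large $n$ and all estimators $\tilde W$ and $\tilde Q$,
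$$\sup_{\nu\in\mathcal P}\mathbb E\,\mu\big(\tilde W\triangle W_\nu(0)\big)\ge c\,n^{-\frac1{d+1}-\beta},$$
$$\sup_{\nu\in\mathcal P}\mathbb E\min\Big\{1,\int_{\mathcal S_0}\|\tilde Q-Q\|\,d\mu\Big\}\ge c\,n^{-\frac1{d+1}-\beta}.$$

So both minimax risks are $n^{-1/(d+1)+o(1)}$, and the empirical maps attain this exponent. We do not determine the $n^{o(1)}$ factor.

**Remark 5.1 (Why outliers matter).** Atoms of very different magnitudes cut caps off $\mathcal S$ one after another, largest first. The central part of $\nu$ is transported from what remains. The cuts do not commute, and a sample cannot detect their fine order. The accumulated effect of that order moves the central quantiles.

## 6. Applications to nonparametric inference

Fix $\alpha\in(0,1)$ and put $\Delta_n=C_dn^{-1/(d+1)}+\sqrt{\log(1/\alpha)/(2n)}$. Assume $4\Delta_n<1$ and write $\hat W_x=W_{\hat\nu_n}(x,4\Delta_n)$.

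**Corollary 6.1.** There is $A_d$, depending only on $d$, such that for every $\nu$ the following holds with probability at least $1-\alpha$. For all $x\in\mathbb R^d$ and all choices of ranks,
$$R(x)\in\hat W_x+A_d(\hat W_x-\hat W_x),\qquad \|\hat R_n(x)-R(x)\|\le (2A_d+2)\,\mathrm{diam}\,W_\nu(x,4\Delta_n).$$
The first set is convex, and its volume is at most a dimensional constant times $\Delta_n+\hat\nu_n\{x\}$.

*Proof.* On the event $\mathsf K(\hat\nu_n,\nu)\le\Delta_n$, the intersection $E$ of $\hat W_x$ and $W_\nu(x,4\Delta_n)$ has at least half the volume of each. Put $E$ in John position. The convex hull of $E$ and a point $v$ then has volume at least $c\|v\|$. Hence both cells lie in $E+A_d(E-E)$, and Lemma 3.1 gives the two displayed claims. John's theorem also gives the volume bound. ∎

The second bound is a quantitative form of the Glivenko–Cantelli theorem for ranks in [10], with no hypothesis on $\nu$.

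Theorem 4.1 also calibrates a two-sample test. For samples of sizes $n$ and $n'$, reject equality when the $\mathsf K$-distance of the empirical distributions exceeds $\Delta_n+\Delta_{n'}$. The level is at most $2\alpha$. The power is at least $1-2\alpha$ against every pair at distance more than $2(\Delta_n+\Delta_{n'})$. We have not tried to make $C_d$ numerically useful.

## Appendix A. Deterministic estimates

The change of variables $u\mapsto Mu+b$, $x\mapsto M^{-\top}x$ maps cells to cells. So in Appendices A and B we assume that $\mathcal S$ lies between two balls centred at $0$ whose radii depend only on $d$. For other $\mathcal S$, the estimates of this appendix hold with constants depending on $\mathcal S$.

Let $\eta,\eta'$ be finitely supported, so their potentials are maxima of finitely many affine functions on $\mathcal S$. Unprimed objects belong to $\eta$ and primed objects to $\eta'$. For $z\in\mathbb R^d$ put
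$$g_z(u)=\psi(u)-\psi'(u+z),\qquad \chi_z(y)=\varphi'(y)-\varphi(y)-z\cdot y,$$
and write $g=g_0$, $\chi=\chi_0$. Then
$$g_z(u)-\chi_z(y)=D(u,y)-D'(u+z,y).\tag{A.1}$$
Hence, for a.e. $u\in\mathcal S\cap(\mathcal S-z)$,
$$\chi_z(Q'(u+z))+D(u,Q'(u+z))=g_z(u)\le\chi_z(Q(u)).\tag{A.2}$$
For a.e. $u$, the term $D(u,Q'(u+z))$ is positive unless $Q'(u+z)=Q(u)$.

Translating a convex subset of $\mathcal S$ by $z$ changes it by a set of volume at most $C\|z\|$. So, for every nondecreasing function $T$ with oscillation at most $H$,
$$\int_{\mathcal S\cap(\mathcal S-z)}\big[T\chi_z(Q(u))-T\chi_z(Q'(u+z))\big]du\le\int T\chi_z\,d(\eta-\eta')+CH\|z\|.\tag{A.3}$$
The integrand on the left is nonnegative by (A.2).

**Lemma A.1.** (a) For all $x$ and $z$,
$$\mu\big(W_\eta(x)\setminus W_{\eta'}(x)\big)\le(\eta-\eta')\{y:\chi_z(y)\ge\chi_z(x)\}+C\|z\|.$$
In particular $\mu(W_\eta(x)\triangle W_{\eta'}(x))\le2\,\mathrm{TV}(\eta,\eta')$.

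(b) Let $y$ be an atom of $\eta$, and suppose $\eta'\ge\eta$ off $y$. Then $\chi\le\chi(y)$ everywhere, and $g(v)=\chi(y)$ for some $v\in W_\eta(y)$.

*Proof.* (a) Take $T=\mathbf 1_{[\chi_z(x),\infty)}$ in (A.3). The integrand equals $1$ a.e. on $\{Q(u)=x\ne Q'(u+z)\}$. Now translate $W_{\eta'}(x)$ back by $z$. For the last claim take $z=0$ and exchange $\eta$ and $\eta'$.

(b) Take $z=0$ and $T=\mathbf 1_{(c,\infty)}$ with $c>\chi(y)$. The right side of (A.3) is then at most $0$. So for a.e. $u$, either $g(u)\le\chi(y)$, or $g(u)=\chi(Q(u))$, which takes finitely many values. The range of $g$ is an interval, and $g\le\chi(y)$ on $W_\eta(y)$. Hence $g\le\chi(y)$ on $\mathcal S$, and by conjugation $\chi\le\chi(y)$.

For $v\in W_{\eta'}(y)$, (A.1) gives $g(v)=\chi(y)+D(v,y)$. Thus $D(v,y)=0$ and $g(v)=\chi(y)$. ∎

*Proof of Lemma 3.1.* The measure of the cell is the mass of $x$. For finitely supported $\nu$, apply Lemma A.1(b) to $\eta=(1-m)\nu+m\delta_x$ and $\eta'=\nu$. It shows that $\varphi_\nu-\varphi_\eta$ is maximal at $x$. By (F2) this holds for every $\nu$, and it implies $W_\nu(x)\subset W_\nu(x,m)$. Letting $m\downarrow0$ in (F2) identifies the intersection.

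The triangle inequality is clear. If $\mathsf K(\nu,\nu')=0$, all cells with $m>0$ agree. Then $\partial\varphi_\nu=\partial\varphi_{\nu'}$, so $\nu=\nu'$. ∎

Fix $\kappa\in(0,4^{-d-1}]$; constants may depend on it. For a convex body $E\subset\mathcal S$, let $I(E)$ be the closed interval between the $\kappa$- and $(1-\kappa)$-quantiles of $g$ under the uniform law on $E$. Counting volumes shows that
$$E'\subset E,\quad |E'|\ge4^{-d}|E|\quad\Longrightarrow\quad I(E')\cap I(E)\ne\emptyset.\tag{A.4}$$

**Lemma A.2.** Let $\mathrm{TV}(\eta,\eta')\le\epsilon$. Suppose $0\le\Psi\le h$ on $E$, where $\Psi$ is $\psi$ minus an affine function. Let $T$ be the projection onto an interval of length $H$. Then for every integer $J\ge1$,
$$\frac1{|E|^2}\iint_{E\times E}|Tg(u)-Tg(v)|\,du\,dv\le C\Big(\frac{JH\epsilon}{|E|}+\frac hJ\Big).\tag{A.5}$$
Consequently there is a constant $A$ such that, if $|E|\ge A\epsilon$, the length of $I(E)$ is at most $Ch\epsilon/|E|$.

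*Proof.* Let $f=T\chi(Q)-T\chi(Q')\ge0$. By (A.3), $\int f\,d\mu\le H\epsilon$. By (A.1) and (A.2),
$$Tg(u')-Tg(u)\le f(u)+D(u',Q(u)).$$
For $u,v\in E$ put $q(s)=\Psi(v+s(u-v))$. For $0\le j\le J$ put $s_j=1-j/(2J)$ and $u_j=v+s_j(u-v)$. By convexity, both $D(u_{j+1},Q(u_j))$ and $D(u_j,Q(u_{j+1}))$ are at most $(q'(s_j)-q'(s_{j+1}))/(2J)$. Also $q'(1/2)\ge-2h$. Summing over $j$ gives, for a.e. $(u,v)$,
$$\Big|Tg(u)-Tg\Big(\frac{u+v}2\Big)\Big|\le2\sum_{j=0}^Jf(u_j)+\frac{\nabla\Psi(u)\cdot(u-v)+2h}{2J}.$$
Integrate over $u\in E$. Each $f(u_j)$ contributes at most $2^dH\epsilon$. The divergence theorem gives $\int_E\nabla\Psi(u)\cdot(u-v)\,du\le dh|E|$. Integrating over $v$ and using symmetry proves (A.5).

If $T$ projects onto $I(E)$, the left side of (A.5) is at least $2\kappa^2H$. Take $J=\lfloor|E|/(A\epsilon)\rfloor$ with $A$ large, and absorb the first term on the right. ∎

Define
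$$\omega(x,h)=\sum_{k\ge0}2^{-k}\min\Big\{1,\frac{\epsilon}{|S(x,2^{-k}h)|}\Big\}.$$

**Lemma A.3.** Assume the hypothesis of Lemma A.1(b), and let $\mathrm{TV}(\eta,\eta')\le\epsilon$. If $|S(x,h)|\ge A\epsilon$ and $c\in I(S(x,h))$, then
$$\chi(x)\ge c-Ch\,\omega(x,h).$$
If $x=y$, then also $\chi(y)\le c+Ch\,\omega(y,h)$.

*Proof.* Put $h_k=2^{-k}h$ and $S_k=S(x,h_k)$. Call $k$ admissible if $|S_k|\ge A\epsilon$. By (2.1), (A.4) and Lemma A.2, the interval $I(S_k)$ lies within $Ch\,\omega(x,h)$ of $c$ for every admissible $k$. By (2.1), the infimum of $h_k$ over admissible $k$ is at most $Ch\,\omega(x,h)$.

On $S_k$ we have $\chi(x)\ge g-h_k$ by (A.1). This gives the first claim.

Let $x=y$, and let $v$ be as in Lemma A.1(b). For $u\in S_k$, convexity of $\psi'$ gives
$$2g\big(\tfrac{u+v}2\big)\ge g(u)+\chi(y)-h_k .$$
Since $2\kappa(1+2^d)<1$, we can choose $u$ so that both $g(u)$ and $g(\frac{u+v}2)$ lie in $I(S_k)$. The second claim follows. ∎

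**Lemma A.4.** If $x\in\mathbb R^d$ and $h(y)\ge\|y-x\|$ for all $y$, then
$$\int\omega(y,h(y))\,d\eta(y)\le C\epsilon^{2/(d+1)}.$$

*Proof.* Translate $\eta$ so that $x=0$, and fix $t\in(0,1]$. Where $Q(u)\neq0$, put $\theta(u)=Q(u)/\|Q(u)\|$. Choose $w(u)\in\sqrt{t/d}\,\mathbb Z^d$ within $\sqrt t$ of $u+\theta(u)$.

Partition $\{Q\ne0\}$ according to the values of $w(u)$ and $\lfloor\|w(u)-u\|^2/t\rfloor$, and add $\{Q=0\}$ as one more piece. Since $\|w(u)-u\|$ is within $\sqrt t$ of $1$, there are $N_t\le Ct^{-(d+1)/2}$ pieces.

Let $u,v$ lie in the same piece of $\{Q\ne0\}$, with grid point $w$. Then
$$2(w-u)\cdot(u-v)+\|u-v\|^2=\|w-v\|^2-\|w-u\|^2\le t.$$
Therefore $2\theta(u)\cdot(u-v)\le t-\|u-v\|^2+2\sqrt t\,\|u-v\|\le2t$. If also $\psi(v)\le\psi(u)$, then
$$D(v,Q(u))=\psi(v)-\psi(u)+Q(u)\cdot(u-v)\le t\|Q(u)\|.$$
So for $u$ in any piece $P$, the set $S(Q(u),t\,h(Q(u)))$ contains $\{v\in P:\psi(v)\le\psi(u)\}$. Using $\min\{1,a\}\le a^{3/4}$ and Hölder's inequality,
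$$\int\min\Big\{1,\frac\epsilon{|S(y,t\,h(y))|}\Big\}d\eta(y)\le\sum_P\int_0^{|P|}\Big(\frac\epsilon s\Big)^{3/4}ds\le4(\epsilon N_t)^{3/4}.$$
Finally, summing over dyadic $t$,
$$\sum_{t}t\min\big\{1,(\epsilon t^{-(d+1)/2})^{3/4}\big\}\le C\epsilon^{2/(d+1)},$$
because $3(d+1)/8>1$. ∎

## Appendix B. Proof of Theorem 4.1

We may assume that $n$ is large. Put $\delta=n^{-1/(d+1)}$ and $\epsilon=1/n$, so that $\epsilon\le\delta^3$. By Lemma A.1(a), changing one observation changes $\mathsf K(\hat\nu_n,\nu)$ by at most $1/n$. By McDiarmid's inequality it suffices to bound the expectation.

**Step 1: one cell.** Let $\nu$ be finitely supported, and fix $x$ and $m\ge\delta$. Write
$$\eta=(1-m)\hat\nu_n+m\delta_x,\qquad \eta'=(1-m)\nu+m\delta_x.$$
Average Lemma A.1(a) over $z$ uniform in the ball of radius $\delta$. This gives
$$\mu\big(W_\eta(x)\setminus W_{\eta'}(x)\big)\le(1-m)\int\Gamma\,d(\hat\nu_n-\nu)+C\delta,\tag{B.1}$$
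where $\Gamma(y)=\mathbb P_z\{z\cdot(y-x)\le\chi(y)-\chi(x)\}$.

Replace $X_1$ by an independent copy. Call the resulting objects $\eta'',\varphi'',\Gamma''$, and put $\chi''=\varphi''-\varphi$. By exchangeability,
$$\mathbb E\int\Gamma\,d(\hat\nu_n-\nu)=\mathbb E\big[\Gamma(X_1)-\Gamma''(X_1)\big].$$
Write $y=X_1$. If $y=x$, the difference is zero. Otherwise, the one-dimensional marginals of $z$ have density at most $C/\delta$, so
$$\Gamma(y)-\Gamma''(y)\le C\,\frac{(\chi''(y)-\chi''(x))_+}{\delta\|y-x\|}.$$
Put $h=\mathrm{diam}(\mathcal S)\|y-x\|\ge\|y-x\|$. Since $|D(\cdot,y)-D(\cdot,x)|\le h$ on $\mathcal S$,
$$W_\eta(x)\subset S(y,h)\subset S(x,2h)\subset S(y,3h).$$
All these sets have volume at least $m\ge A\epsilon$. Apply Lemma A.3 to the pair $(\eta,\eta'')$, at $(y,h)$ and at $(x,2h)$. By (2.1) and (A.4), the same $c$ can be used in both. Since $\omega(x,2h)\le2\epsilon/m$,
$$\chi''(y)-\chi''(x)\le Ch\big(\omega(y,h)+\epsilon/m\big).$$
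Now use exchangeability, the inequality $(1-m)\hat\nu_n\le\eta$, and Lemma A.4. The expectation of (B.1) is at most
$$C\delta+C(\delta^2+\epsilon/m)/\delta\le C\delta.$$
The two cells have the same expected volume. Hence
$$\mathbb E\,\mu\big(W_{\hat\nu_n}(x,m)\triangle W_\nu(x,m)\big)\le C\delta.\tag{B.2}$$

**Step 2: moving $x$.** Let $\lambda$ be finitely supported, $0<m<1$ and $0<a\le1/2$. We claim that $\mu(W_\lambda(x,m)\triangle W_\lambda(x',m))\le Ca$ in each of two cases:

1. $\|x-x'\|\le a\|y-x\|$ for all atoms $y$ of $\lambda$.
2. After a translation, $x=re$ and $x'=r'e$ with $\|e\|=1$. Every atom is either *near*, with $\|y\|\le a\min(r,r')$, or *far*, with $\|y\|\ge\max(r,r')/a$.

We use the following bound. If a convex function $G$ has $\|\nabla G\|\ge\rho/a$ a.e., then $\mu\{|G|\le C\rho\}\le C'a$. This follows from the coarea formula, since its level sets in $\mathcal S$ have bounded area.

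In case 1, translate so that $x=0$. The potential of $(1-m)\lambda+m\delta_x$ can be written $\max(G,0)$, where $G$ is the maximum over the atoms of $\lambda$. Replace it by $\max(G,x'\cdot u)$. The maximizing term changes only where $|G|\le C\|x'\|$, a set of measure at most $Ca$. The new function is thus the potential of a measure within total variation $Ca$ of $(1-m)\lambda+m\delta_{x'}$. Lemma A.1(a) proves the claim.

The same argument covers case 2 when there is no near atom. Otherwise write the potential as
$$\max\big(G_{\rm near},\ r(e\cdot u-b),\ G_{\rm far}\big),\qquad G_{\rm near}(0)=0.$$
Then $|G_{\rm near}|\le Ca\min(r,r')$ on $\mathcal S$. Also $|b|\le C$, because the first two terms both attain the maximum somewhere. Replace $r$ by $r'$. The maximizing term changes only where $|e\cdot u-b|\le Ca$ or $|G_{\rm far}|\le C\max(r,r')$. This set has measure at most $Ca$, and we conclude as before.

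**Step 3: at most $n^3$ atoms.** Suppose $\nu$ has at most $n^3$ atoms. For an atom $y$, let $\mathcal R_y$ consist of $1$ and the distances from $y$ to the other atoms. Let $\mathcal N$ consist of the atoms and of the points
$$y+\rho w,\qquad \rho\in\mathcal R_y,\quad w\in n^{-2}\mathbb Z^d,\quad \|w\|\le2n.$$
Then $\#\mathcal N\le n^C$.

Let $x$ be a point that is not an atom, $y$ its nearest atom, and $r=\|x-y\|$. If $\mathcal R_y$ misses $[r/n,rn]$, move $x$ along the ray from $y$ until this first fails. This is case 2 of Step 2 with $a=1/n$. Now $x=y+\rho w$ with $\rho\in\mathcal R_y$ and $1/n\le\|w\|\le n$, and all atoms are at distance at least $\|x-y\|/2$ from $x$. Rounding $w$ to the grid is case 1 with $a=C/n$. So every $x$ can be replaced by a point of $\mathcal N$ at cost $C/n$, for $\nu$ and $\hat\nu_n$ simultaneously.

By Lemma A.1(a), we can also restrict $m$ to multiples of $1/n$ in $[\delta,1)$, at cost $C\delta$. For each remaining pair $(x,m)$, combine (B.2) with McDiarmid's inequality. The maximal inequality for sub-Gaussian variables gives
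$$\mathbb E\,\mathsf K(\hat\nu_n,\nu)\le C\delta+C\sqrt{\log n/n}\le C\delta.$$

**Step 4: arbitrary $\nu$.** Let $n_k=n^{3^k}$. Draw $n_k$ indices with replacement from $\{1,\dots,n_{k+1}\}$. They are distinct with probability at least $1-1/n_k$. So Step 3, applied conditionally to $\hat\nu_{n_{k+1}}$, gives
$$\mathbb E\,\mathsf K(\hat\nu_{n_k},\hat\nu_{n_{k+1}})\le Cn_k^{-1/(d+1)}.$$
Almost surely, $\hat\nu_{n_k}\to\nu$ weakly and $\hat\nu_{n_k}\{x\}\to\nu\{x\}$ for all $x$. By (F2), each cell $W_{\hat\nu_{n_k}}(x,m)$ then converges in measure to $W_\nu(x,m)$. Hence
$$\mathsf K(\hat\nu_n,\nu)\le\sum_{k\ge0}\mathsf K(\hat\nu_{n_k},\hat\nu_{n_{k+1}}).$$
Taking expectations completes the proof. ∎

## Appendix C. Proof of Theorem 5.1

Translate and scale $\nu$ so that the ball is the unit ball at $0$. By quantization, (F2) and Fatou's lemma, we may assume that $\nu$ is finitely supported. We take $n$ large and keep $\delta,\epsilon$ as above.

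Let $\mathcal S_1\subset\mathrm{Int}(\mathcal S)$ be a larger concentric cube. By (F1), for small $\kappa_0$ we have $\|Q\|\le4$ on $\mathcal S_1$. The same bound holds for $\hat Q_n$ on an event $\mathcal G$ of probability at least $1-e^{-cn}$.

Use the notation of Appendix A with $\eta=\hat\nu_n$ and $\eta'=\nu$. Thus $\psi$ is the empirical potential and $\nabla g=\hat Q_n-Q$. Take $\kappa<|\mathcal S_0|/2$. Let $V$ be uniform on $\mathcal S_0$ and $z$ uniform in the ball of radius $\delta$, independent of each other and of the data.

**Step 1.** Let $H\ge4\delta$, and let $T$ be the projection onto $[g(V)-3H,\,g(V)+3H]$. On $\mathcal S_0$ we have $|g_z-g|\le H$. So (A.2) and (A.3) give
$$\int_{\mathcal S_0\cap\{|g-g(V)|\le H\}}\min\{D(u,Q(u+z)),H\}\,du\le\int T\chi_z\,d(\hat\nu_n-\nu)+CH\delta.\tag{C.1}$$
We show that the right side has expectation at most $CH\delta$.

The average over $z$ of $T\chi_z(y)-g(V)$ is a nondecreasing function of $\chi(y)-g(V)$. Its oscillation is $6H$, and its Lipschitz constant is at most $CH/(\delta(1+\|y\|))$. Replace $X_1$ as in Appendix B, and put $g''=\psi-\psi''$. The expected integral on the right of (C.1) is at most
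$$CH\,\mathbb E\min\Big\{1,\frac{(\chi''(X_1)-g''(V))_+}{\delta(1+\|X_1\|)}\Big\}.\tag{C.2}$$
Work on $\mathcal G$. There $\mathcal S_0\subset S(X_1,h)$ with $h=C(1+\|X_1\|)$. So a median $c$ of $g''$ on $\mathcal S_0$ lies in the quantile interval of $g''$ on $S(X_1,h)$. Lemma A.3 gives
$$\chi''(X_1)-c\le Ch\,\omega(X_1,h),$$
and $\mathbb E\,\omega(X_1,h)\le C\delta^2$ by Lemma A.4.

Next apply (A.5) on $\mathcal S_0$, with the interval $[c-\delta,c]$ and $J=\lceil(\delta\epsilon)^{-1/2}\rceil$. This gives
$$\mathbb E_V\min\{\delta,(c-g''(V))_+\}\le C\sqrt{\delta\epsilon}\le C\delta^2 .$$
The complement of $\mathcal G$ is negligible, so (C.2) is at most $CH\delta$.

**Step 2.** Work on $\mathcal G$ and put $Y=\int_{\mathcal S_0}\|\nabla g\|\le C$. Let $H$ run over the $O(\log n)$ values $2^k\cdot4\delta$ up to a large constant. Partition $\mathcal S_0$ into the sets
$$E_H=\{H/2<|g-g(V)|\le H\},$$
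omitting the lower bound for the smallest $H$. Put $t=H/(B\log n)$, with $B$ a large constant.

Let $e$ be a unit vector along an edge of $\mathcal S_0$. For any $y$, the inequality $\varphi(y)\ge(u\pm te)\cdot y-\psi(u\pm te)$ gives
$$|e\cdot y-\partial_e\psi(u)|\le D(u,y)/t+\big[\partial_e\psi(u+te)-\partial_e\psi(u-te)\big].$$
Take $y=Q(u+z)$. The left side is bounded and $t\le H$, so $D$ may be replaced by $C\min\{D,H\}$. By Step 1, the integral of this term over $E_H$ has expectation at most $CH\delta/t=CB\delta\log n$.

The bracket integrates to at most $Ct$ along each line parallel to $e$. For the smallest $H$ it therefore contributes at most $C\delta$. For larger $H$, the lines that meet $E_H$ have measure at most
$$\frac CH\int_{\mathcal S_0}\big(|\partial_eg|+|g-g(V)|\big).$$
By the Poincaré inequality, the average of this over $V$ is at most $CY/H$. So the bracket contributes at most $CY/(B\log n)$ for each such $H$.

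Finally, $\int_{\mathcal S_0}\|Q(u+z)-Q(u)\|\,du\le C\delta$, because a bounded gradient of a convex function has bounded variation. Summing over $H$ and $e$,
$$\mathbb E[Y\mathbf 1_{\mathcal G}]\le CB\,\delta\log^2n+\frac CB\,\mathbb E[Y\mathbf 1_{\mathcal G}].$$
Choose $B=2C$. ∎

## Appendix D. Proof of Theorem 5.2

### D.1. Cuts and words

A *cut* with direction $\theta$ and mass $a$ removes from a convex body the part of volume $a$ on which $\theta\cdot u$ is largest. Suppose cuts with the same direction and masses $a,a'$ turn $K,K'$ into $K_+,K'_+$. Then
$$|K_+\triangle K'_+|\le|K\triangle K'|+|a-a'|.\tag{D.1}$$
Indeed, if the cut levels are $h\le h'$, the part of $K'$ between them has volume at most $|(K'\setminus K)\cap\{\theta\cdot u>h\}|+a-a'$.

A *word* is a finite sequence of cuts. We lay it out on a time interval, each cut lasting as long as its mass. Its *signature* is the series $\prod_i\exp(a_i\theta_i)$, with the directions treated as noncommuting variables.

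Two words are *$L$-equivalent* if their signatures agree up to degree $L$. They then have the same total mass. Moreover, for $k\le L$, the directions seen at $k$ independent uniform times, listed in time order, have the same law for both words.

**Proposition D.1.** Fix $L\ge1$ and a small $\kappa_0>0$. There are $c,C>0$ such that, for all large $N$, there are two words on $[0,1]^d$ of total mass at most $\kappa_0$ with these properties.

1. They split into corresponding blocks. The blocks are identical, except for at most $N^{d+1}$ pairs that are $L$-equivalent and have mass at most $CN^{-(d+1)}$.
2. The hyperplanes $\{u_1=\text{const}\}$ that bisect the two remaining bodies lie in $\{1/3\le u_1\le2/3\}$ and are at least $c/N$ apart.

We also need a way to hide magnitudes. Using Ramsey's theorem to reduce to order information is a known device [20].

**Lemma D.2.** For every $K$ and $\xi>0$ there is a finitely supported random vector of positive integers $Y_1>\dots>Y_K$ such that the laws of $Y_I$ and $Y_{I'}$ are within $\xi$ in total variation whenever $I,I'\subset\{1,\dots,K\}$ have the same size.

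*Proof.* Consider laws on the $K$-subsets of $\{1,\dots,M\}$. By the minimax theorem, it suffices to prove the following for large $M$: for any functions $T_{I,I'}$ with values in $[-1,1]$, some $K$-subset $y$ satisfies
$$\sum_{I,I'}\big(T_{I,I'}(y_I)-T_{I,I'}(y_{I'})\big)\le\xi.$$
Colour each subset of size at most $K$ by the finely rounded values of these functions. The number of colours does not depend on $M$. Ramsey's theorem gives a $K$-subset on which the colour depends only on the size. ∎

*Proof of Theorem 5.2.* Decrease $\kappa_0$ so that the cuts cannot reach $\mathcal S_0$. Take the words of Proposition D.1, with $N^{d+1}$ of the order of a large constant times $n^{1+1/L}$. Subdivide their common time interval into very short intervals of lengths $a_1,\dots,a_K$, on each of which both words have constant direction. Let $Y$ be as in Lemma D.2.

For each word, with directions $\theta_i$, define the random distribution
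$$\nu=\sum_{i=1}^Ka_i\,\delta_{M^{Y_i}\theta_i}+\frac{1-\sum_i a_i}{2}\,(\delta_0+\delta_{e_1})\in\mathcal P .$$
Let $h_i$ be the cut levels and $\{u_1=b\}$ the bisecting hyperplane. Consider the potential
$$\max\big\{0,\ u_1-b,\ \max_iM^{Y_i}(\theta_i\cdot u-h_i)\big\}.$$
As $M\to\infty$, its cells converge to the successive caps and to the two halves of the remaining body. By Lemma A.1(a), so do the cells of $\nu$, uniformly over the finitely many values of $Y$.

Take $M$ large. For any two distributions built from different words, there is then a subset of $\mathcal S_0$ of measure at least $c/N$ on which one quantile map equals $0$ and the other equals $e_1$.

Generate a sample from $n$ independent uniform times in $[0,1]$. The chance that two times fall in the same short interval can be made negligible. Otherwise the unordered sample is a function of three things: the numbers of $0$'s and $e_1$'s, the directions in time order, and the labels $Y_I$ of the intervals hit.

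Given their number, the labels are within $\xi$ of a fixed law, whichever intervals were hit. The counts and directions have the same law for both words, unless some exceptional block receives more than $L$ times. That event has probability at most
$$N^{d+1}\big(CnN^{-(d+1)}\big)^{L+1}\le1/4.$$
So the two mixture laws of the sample are within $1/2$ in total variation. Le Cam's lemma bounds both risks below by $c/N\ge c'n^{-(1+1/L)/(d+1)}$. Take $L$ large. ∎

### D.2. Proof of Proposition D.1

**The bodies.** Map the cube affinely onto $[0,N]^{d-1}\times[-d,BN^2]$, with $B$ a large constant, and write its points as $(p,y)$. Volumes are multiplied by about $BN^{d+1}$.

The *sites* are the points $j\in\{\frac12,\frac32,\dots,N-\frac12\}^{d-1}$. A *state* $s=(s_j)$ defines
$$G_s(p)=\max_j\big(j\cdot p-\tfrac12\|j\|^2+s_j\big),\qquad K(s)=\{y\ge G_s(p)\},\qquad V(s)=\int G_s\,dp.$$
Let $A_j(s)=\partial V/\partial s_j$. This is the area of the *facet* of $j$, the set of $p$ where $j$ attains the maximum. A cut with direction $(j,-1)$ and mass $a$ raises $s_j$ until $V$ has increased by $a$.

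All states below satisfy $|s_j-s_k|\le\frac13+\frac1{10}\|j-k\|$. Each facet then contains a fixed ball around its site and lies within bounded distance of it. So $A_j$ is bounded above and below, Lipschitz, piecewise polynomial, and depends only on nearby sites. Adding an affine function of $j$ to $s$ translates the facets.

Group the sites into lines parallel to $e_1$. Order the lines lexicographically, and each line by increasing $j_1$. Put $\tau=1/4$.

Let $j$ be a site far enough from the walls, and put $j^+=j+e_1$. The *model move* at $j$ starts with earlier sites at height $\tau$, site $j$ at $\tau/2$, and later sites at $0$. It raises $j$ to $\tau$ and $j^+$ to $\tau/2$. Up to translation, it is the same for all such $j$.

**Lemma D.3.** There is $\varepsilon_0=\varepsilon_0(L,d)>0$ with the following property. Suppose a second move changes only the heights of $j$ and $j^+$, and increases $V$ by the same amount as the model move. Suppose that near $j$, after subtracting one constant, its initial and final states are within $\varepsilon_0$ of those of the model move. Then the two moves can be performed by $L$-equivalent words.

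*Proof.* Start from the initial state of the model move. Let $f(\alpha)$ be the value of $1/A_{j^+}$ after a cut of mass $\alpha$ at $j$. For small increases $x\ge0$ of $s_j$, both $\alpha$ and $A_{j^+}$ are polynomials in $x$, and $\alpha'(0)>0$. The polynomial $A_{j^+}$ is not constant, because the two facets share a face.

So $f$ extends analytically to a neighbourhood of $0$. It is not a polynomial, since otherwise $A_{j^+}(x)f(\alpha(x))=1$ would be an identity between polynomials. Choose $k\ge L$ with $f^{(k)}(0)\ne0$.

We use the Thue–Morse words [1]. Let $U_0$ be a cut of mass $\alpha$ at $j$, and $V_0$ a cut of mass $\zeta$ at $j^+$. Put
$$U_{i+1}=U_iV_i,\qquad V_{i+1}=V_iU_i.$$
In terms of signatures, $U_{i+1}-V_{i+1}$ is the commutator of $U_i-1$ and $V_i-U_i$. By induction, $U_k$ and $V_k$ are $k$-equivalent.

Let $\Sigma$ be the shift $\Sigma f(\cdot)=f(\cdot+\alpha)$. As $\zeta\to0$, the final heights of $j^+$ under $U_k$ and $V_k$ differ by
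$$\zeta\,\Big[(\Sigma-1)\prod_{i=0}^{k-2}\big(1-\Sigma^{2^i}\big)f\Big](0)+o(\zeta).$$
The bracket is a nonzero multiple of $\alpha^kf^{(k)}(0)$, plus $O(\alpha^{k+1})$. Fix a small $\alpha$, and then a small $\zeta=\zeta_0$, for which the two final states differ.

For $\lambda\in[-1,1]$ put $\zeta=|\lambda|\zeta_0$. If $\lambda\ge0$, apply $U_k$ to the model state and $V_k$ to the second state. If $\lambda<0$, exchange the words. Then apply to both states the same two further cuts, at $j$ and $j^+$, chosen to complete the model move. The two resulting words are $L$-equivalent.

Let $H(\lambda)$ be the final height of $j^+$ in the second state. It is jointly continuous in $\lambda$ and the second initial state.

Suppose first that the two initial states coincide. On a level curve of $V$, the heights of $j$ and $j^+$ are ordered in opposite ways. Each cut fixes one of them, so equal cuts preserve the order of two states on a level curve. Hence $H(1)$ and $H(-1)$ lie strictly on opposite sides of $\tau/2$.

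By continuity, for small $\varepsilon_0$ they lie on opposite sides of the target height of the second move. Choose $\lambda$ to hit that target. Equality of volumes then forces the correct height at $j$. ∎

**Two trajectories.** Fix $\gamma\in C_c^\infty(0,1)$ with $\gamma(1-t)=-\gamma(t)$ and $\int_0^t\gamma\ge1$ for $t\in[1/3,2/3]$. For small $\varepsilon>0$ and $0\le r\le N^2$, put
$$s^r_j=r\tau,\qquad \tilde s^r_j=r\tau+\frac{\varepsilon r}N\gamma(j_1/N).$$
Both words begin with the same cuts, which produce $K(0)$. In round $r$ they pass from the states with index $r$ to those with index $r+1$. The total fraction of volume removed is at most $C/B\le\kappa_0$.

First consider raising the sites one at a time, in order. Let $M_j$ and $\tilde M_j$ be the masses this takes in the two trajectories. Near any site, the two states differ by an affine function of $j_1$ with slope $O(\varepsilon)$, plus $O(\varepsilon/N)$. They agree near the walls $p_1=0$ and $p_1=N$. Translation along $e_1$ preserves the areas of the other facets. Hence
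$$|\tilde M_j-M_j|\le C\varepsilon/N.\tag{D.2}$$
Likewise $A_j(\tilde s^r)=1+O(\varepsilon/N)$ for all real $r$. Also $\sum_jA_j=N^{d-1}$ and $\sum_j\gamma(j_1/N)=0$. Integrating $\frac d{dr}V(\tilde s^r)$ over the round gives
$$\sum_j(\tilde M_j-M_j)=O(\varepsilon N^{d-3}).$$
Call a line *interior* if it is far enough from the walls parallel to it. There are $O(N^{d-3})$ other lines, and none when $d=2$. By (D.2), each contributes $O(\varepsilon)$ to the last sum. All interior lines contribute the same amount, by translation invariance. Therefore, on each interior line,
$$\sum_{j\in\text{line}}(\tilde M_j-M_j)=O(\varepsilon/N).\tag{D.3}$$

We now change the timing on each interior line. After finishing a site, the first trajectory raises the next site by $\tau/2$. The second raises the next site by the amount that makes the volumes removed since the start of the line equal. By (D.2), this amount is $\tau/2+O(\varepsilon)$.

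Away from the ends of the line, consecutive stages of the first trajectory differ by a model move. Those of the second differ by a move satisfying the hypotheses of Lemma D.3, if $\varepsilon$ is small. Perform these moves by $L$-equivalent words. There are at most $N^{d+1}$ such blocks in all, each of bounded mass.

Perform everything else by single cuts: the $O(1)$ moves at each end of an interior line, and all sites on the other lines. By (D.2) and (D.3), corresponding masses differ by $O(\varepsilon/N)$. There are $O(N^{d-2})$ such cuts per round, so the total discrepancy is $O(N^{d-1})$.

In the second word, replace each of these masses by the one in the first word. Property 1 now holds. By (D.1), the second remaining body differs from $K(\tilde s^{N^2})$ by volume $O(N^{d-1})$.

At the final time,
$$G_{\tilde s}(p)-G_s(p)=\varepsilon N\gamma(p_1/N)+O(1).$$
So for $t\in[1/3,2/3]$, the volumes of the two remaining bodies in $\{p_1\le tN\}$ differ by at least $\varepsilon N^d-O(N^{d-1})$. Their total volumes are equal. For small $\kappa_0$, both bisecting hyperplanes lie in this range of $t$. The cross-sections have area $O(BN^d)$, so the hyperplanes are at least $c\varepsilon/B$ apart. In the original cube this distance is $c\varepsilon/(BN)$, which proves property 2. ∎
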